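\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\spec}{\mathcal{S}}
\newcommand{\Sol}{\mathrm{Sol}}

\title{Generic Solutions and Zip-Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A zip-$k$ specification is a finite system of recursion equations for streams,
  built from prefixing a letter and interleaving $k$ streams.
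  Grabmayer, Endrullis, Hendriks, Klop and Moss showed that equivalence of such systems is decidable,
  and that the streams they define are exactly the $k$-automatic ones.
  We give a short, self-contained proof of both statements.
  It needs no productivity analysis, no auxiliary rewrite system and no coalgebra.

  Every specification has one `generic' solution in the integers,
  from which all its solutions arise by renaming values.
  This solution lies in a finite-dimensional space of streams
  in which equality can be read off from an initial segment.
  Productive and unproductive specifications are treated alike.
  This includes those with infinitely many solutions, which the original argument does not cover.
\end{abstract}

\section{Introduction}

Recursion equations are a convenient finite notation for infinite sequences, or `streams'.
For any format of such equations one wants to know which streams can be written down in it,
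and whether one can decide if two systems have the same meaning.
A small but expressive format allows just two operations:
putting a letter in front of a stream, and interleaving streams by $\zip$.
The standard example is the Thue--Morse sequence $M = \mathtt{abbabaab}\ldots$:
\begin{align}\label{eq:morse}
  M &= \mathtt{a} : X &
  X &= \mathtt{b} : \zip_2(X,Y) &
  Y &= \mathtt{a} : \zip_2(Y,X)
\end{align}

For zips of a fixed arity $k$, both questions were answered by
Grabmayer, Endrullis, Hendriks, Klop and Moss~\cite{GEHKM}:
equivalence is decidable, and the definable streams are the $k$-automatic sequences.
Their proof proceeds by transforming specifications.
An unproductive specification is `evolved' into finitely many productive ones,
cycles without $\zip$ are eliminated, and the result is flattened.
A further rewrite system then yields finite observation graphs, which are compared by bisimulation.

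We reprove the two results (Theorems~\ref{thm:decide} and~\ref{thm:auto})
without changing the specification, apart from naming its subterms.
The method can be seen on the following system, with root $X$:
\begin{align}\label{eq:odd}
  X &= \zip_2(X,Y) & Y &= Y
\end{align}
It has uncountably many solutions.
But if we give distinct integer names to the entries that can be chosen freely,
then a single stream describes all possible values of $X$:
\[
  0 : 1 : 1 : 3 : 1 : 5 : 3 : 7 : 1 : 9 : \ldots
\]
They are obtained from it by substituting letters for the integers.
The same set of streams also has a description by a condition:
it consists of the $\rho$ with $\rho(2n) = \rho(n)$ for all $n$.

Every specification has both kinds of description:
one generic solution (Lemma~\ref{lem:generic}),
and a finite list of conditions (Lemma~\ref{lem:conditions}).
So two specifications are equivalent precisely when the generic solution of each
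satisfies the conditions of the other.
A dimension count (Lemmas~\ref{lem:zero} and~\ref{lem:space})
shows that a condition need only be tested on an explicit initial segment.
The same count gives automaticity.

\section{Zip-Specifications and Their Solutions}\label{sec:spec}

We use the definitions of~\cite{GEHKM}.
Fix a finite alphabet $\Delta$ with $|\Delta| \ge 2$.
A \emph{stream} over a set $A$ is a map $\nat \to A$, and $A^\omega$ is the set of these.
The stream $a : \sigma$ is $\sigma$ with $a$ put in front, $\tl(\sigma)(n) = \sigma(n+1)$, and
\[
  \zip_k(\sigma_0,\ldots,\sigma_{k-1})(kn+d) = \sigma_d(n) \qquad (k \ge 1,\ 0 \le d < k).
\]

\begin{definition}
  A \emph{zip-specification} $\spec$ has variables $X_0,\ldots,X_{N-1}$,
  all reachable from the \emph{root} $X_0$, and one equation $X = t$ for each variable $X$, where
  \[
    t \ ::= \ X_r \ \mid\ a : t \ \mid\ \zip_\ell(t,\ldots,t) \qquad (r < N,\ a \in \Delta,\ \ell \ge 1).
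  \]
  It is a \emph{zip-$k$ specification} if all its zips have arity $k$.
  A \emph{solution} is a family $\alpha$ of streams $\alpha_X \in \Delta^\omega$ satisfying the equations.
  We write $\Sol(\spec)$ for the set of streams $\alpha_{X_0}$ with $\alpha$ a solution.
  Specifications $\spec$ and $\spec'$ are \emph{equivalent} if $\Sol(\spec) = \Sol(\spec')$.
\end{definition}

Naming subterms by fresh variables does not change $\Sol(\spec)$.
So when studying this set we may assume that each equation has one of the three forms below,
and $N$ will always count the fresh variables too.
We view the equations as a graph on the variables, whose edges are labelled by maps $\nat \to \nat$:
\begin{center}
\begin{tabular}{lll}
  equation & edges & labels \\ \hline
  $X = Y$ & $X \to Y$ & $n \mapsto n$ \\
  $X = a : Y$ & $X \to Y$ & $n \mapsto n+1$ \\
  $X = \zip_\ell(Y_0,\ldots,Y_{\ell-1})$ & $X \to Y_d$ \ $(0 \le d < \ell)$ & $n \mapsto \ell n + d$
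\end{tabular}
\end{center}
A family $\alpha$ satisfies the equations if and only if
\begin{equation}\label{eq:sol}
\begin{aligned}
  \alpha_X(0) &= a && \text{for every equation $X = a : Y$, and} \\
  \alpha_X \circ \theta &= \alpha_Y && \text{for every edge $X \to Y$ with label $\theta$.}
\end{aligned}
\end{equation}

\subsection{The Generic Solution}

A \emph{cell} is a pair $(X,n)$ of a variable and an index $n \in \nat$.
For an equation $X = a : Y$, the \emph{successor} of $(X,0)$ is the letter $a$.
For an edge $X \to Y$ with label $\theta$, the successor of $(X,\theta(n))$ is the cell $(Y,n)$.
Thus every cell has exactly one successor,
and \eqref{eq:sol} says that every cell has the same value as its successor.

Passing to the successor never increases the index.
So the walk along successors from a given cell visits only finitely many cells.
It either ends in a letter or enters a cycle.

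\begin{definition}
  Identify the letters with distinct negative integers, and give the cell $(X_r,n)$ the \emph{number} $Nn + r$.
  The \emph{generic solution} of $\spec$ is the following family of streams $u_X \in \ints^\omega$.
  If the walk from $(X,n)$ ends in a letter, then $u_X(n)$ is that letter.
  Otherwise $u_X(n)$ is the least number of a cell on the cycle that the walk enters.
\end{definition}

We can compute $u_X(n)$ by following the walk.
Moreover $u$ satisfies~\eqref{eq:sol}, since a cell and its successor lead to the same letter or the same cycle.
For~\eqref{eq:odd}, the stream $u_X$ is the one displayed in the introduction.

\begin{lemma}\label{lem:generic}
  The solutions of $\spec$ are exactly the families $(h \circ u_X)_X$,
  where $h : \ints \to \Delta$ fixes every letter.
  Consequently, an equality between two cells, or between a cell and a letter,
  holds in all solutions if and only if it holds in $u$.
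\end{lemma}

\begin{proof}
  Applying such an $h$ preserves~\eqref{eq:sol}.
  Conversely, a solution $\alpha$ is constant along every walk,
  so $\alpha_X = h \circ u_X$ if we choose $h(Nn+r) = \alpha_{X_r}(n)$ for all cells $(X_r,n)$.
  For the last claim, note that any two distinct integers have distinct images under some $h$ fixing the letters,
  because $|\Delta| \ge 2$.
\end{proof}

\subsection{From Equations to Conditions on the Root}

\begin{definition}
  A \emph{condition} on a stream $\rho$ is a statement of one of the forms
  \[
    \rho(i) = a
    \qquad\text{or}\qquad
    \rho(cn+i) = \rho(c'n+i') \ \text{ for all $n \in \nat$,}
  \]
  with $a \in \Delta$, $i,i' \in \nat$, and positive integers $c,c'$, called its \emph{slopes}.
\end{definition}

\begin{lemma}\label{lem:conditions}
  From a zip-specification $\spec$ one can compute finitely many conditions
  such that $\Sol(\spec)$ is the set of streams over $\Delta$ satisfying them.
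  If $\spec$ is a zip-$k$ specification, all slopes are powers of $k$.
\end{lemma}

\begin{proof}
  For each variable $X$ choose a path from the root to $X$, taking the empty path for the root itself.
  Let $\theta_1,\ldots,\theta_m$ be its labels, and put $\varphi_X = \theta_1 \circ \cdots \circ \theta_m$.
  Every solution satisfies $\alpha_X = \alpha_{X_0} \circ \varphi_X$.
  Hence $\rho \in \Sol(\spec)$ if and only if the family $(\rho \circ \varphi_X)_X$ is a solution.
  Substituting this family in~\eqref{eq:sol} gives the conditions
  $\rho(\varphi_X(0)) = a$ and $\rho \circ \varphi_X \circ \theta = \rho \circ \varphi_Y$.
  Their slopes are products of arities of zips in $\spec$.
\end{proof}

\begin{example}
  For~\eqref{eq:morse} we can take $\varphi_X(n) = n+1$ and $\varphi_Y(n) = 2n+3$,
  and $n+2$ and $2n+5$ for the two zip-subterms.
  The nontrivial conditions are $\rho(0) = \mathtt{a}$, $\rho(1) = \mathtt{b}$, $\rho(3) = \mathtt{a}$, and
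  \[
    \rho(2n+2) = \rho(n+1), \quad \rho(4n+5) = \rho(2n+3), \quad \rho(4n+7) = \rho(n+1).
  \]
\end{example}

\section{Zip-Specifications and Closed Spaces}\label{sec:spaces}

From now on $k \ge 2$.
Nothing is lost for the equivalence problem:
$\zip_1$ is the identity, and erasing it turns a zip-$1$ specification into an equivalent zip-$2$ specification.

\subsection{Closed Spaces and Initial Segments}

\begin{definition}
  For $d \in \nat$, the \emph{projection} $\pi_d$ is given by $\pi_d(f)(n) = f(kn+d)$.
  A linear subspace of $\rat^\omega$ is \emph{closed} if each of $\pi_0,\ldots,\pi_{k-1}$ maps it into itself.
\end{definition}

The next lemma is the classical zero test for weighted automata~\cite{Sch,BR}.

\begin{lemma}\label{lem:zero}
  In a closed space $V$ of dimension at most $D$,
  streams that agree on their first $k^D$ entries are equal.
\end{lemma}

\begin{proof}
  Let $W_e$ consist of the $f \in V$ whose first $k^e$ entries are $0$.
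  These subspaces form a descending chain with intersection $\{0\}$, and
  \[
    W_{e+1} = \{\, f \in V \mid \pi_d(f) \in W_e \text{ for all } d < k \,\}.
  \]
  So if $W_{e+1} = W_e$, then the chain is constant from $e$ on, and $W_e = \{0\}$.
  The dimension therefore drops at each step until it is $0$, whence $W_D = \{0\}$.
\end{proof}

\subsection{From Zip-$k$ Specifications to Closed Spaces}

\begin{lemma}\label{lem:space}
  Let $u$ be the generic solution of a zip-$k$ specification with $N$ variables, and let $C \ge N$ be an integer.
  There is a closed space $V_C$ of dimension at most $6C^2$
  that contains $\tl^{\,i}(u_X)$ for all variables $X$ and all $0 \le i \le C$.
\end{lemma}

\begin{proof}
  Let $P$ be the space of maps $\ints \to \rat$ spanned by $n \mapsto n$
  and the periodic maps of period at most $N$.
  It has dimension at most $1 + N^2$, and it is preserved by every substitution $n \mapsto kn+s$ with $s \in \ints$.
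  Let $V_C$ consist of the $f \in \rat^\omega$ for which there are $g \in P$ and $c_{X,j} \in \rat$ with
  \begin{equation}\label{eq:space}
    f(n) = g(n) + \sum_{X} \sum_{j=-C}^{C} c_{X,j}\, u_X(n+j) \qquad \text{for all } n \ge C.
  \end{equation}
  This space contains the required streams.
  Counting the $C$ unconstrained entries, its dimension is at most $C + (1+N^2) + N(2C+1) \le 6C^2$.

  To see that it is closed, substitute $kn+d$ for $n$ in~\eqref{eq:space}, where $0 \le d < k$ and $n \ge C$.
  The term $g(kn+d)$ is again given by a member of $P$.
  It remains to bring each term $u_X(kn+d+j)$ into the form~\eqref{eq:space}.

  Follow the edges from $X$ up to the first variable $Z$ that either has a zip-equation
  or lies on a cycle without zip-equations.
  This takes fewer than $N$ steps, so we pass $m < N$ equations that prefix a letter.
  Put $s = d+j-m$. Then $-kC \le -2C \le s < k(C+1)$.
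  In particular $kn+s \ge 0$, and so
  \[
    u_X(kn+d+j) = u_Z(kn+s).
  \]
  There are two cases.
  \begin{enumerate}
    \item
      $Z = \zip_k(Y_0,\ldots,Y_{k-1})$.
      Write $s = kq+r$ with $0 \le r < k$.
      Then $-C \le q \le C$ and $u_Z(kn+s) = u_{Y_r}(n+q)$.
    \item
      $Z$ lies on a cycle without zip-equations.
      Let $p \le N$ be the number of letters prefixed along this cycle.
      If $p > 0$, then $u_Z$ has period $p$.
      If $p = 0$, then for each $x$ the cells of index $x$ over this cycle form a cycle of successors,
      so $u_Z(x) = Nx + r$ with $r$ independent of $x$.
      Either way $u_Z$ is the restriction of a member of $P$,
      and hence so is $n \mapsto u_Z(kn+s)$. \qedhere
  \end{enumerate}
\end{proof}

The four lemmas combine to give the first main result of~\cite{GEHKM}.

\begin{theorem}\label{thm:decide}
  It is decidable whether two given zip-$k$ specifications are equivalent.
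\end{theorem}

\begin{proof}
  It suffices to decide whether $\Sol(\spec) \subseteq \Sol(\spec')$.
  Let $u$ be the generic solution of $\spec$, and $\sigma = u_{X_0}$.
  The inclusion says that every member of $\Sol(\spec)$ satisfies the finitely many conditions
  that Lemma~\ref{lem:conditions} computes from $\spec'$.
  By Lemma~\ref{lem:generic} this holds if and only if $\sigma$ satisfies them.

  A condition $\sigma(i) = a$ is checked by computing $\sigma(i)$.
  For a condition
  \[
    \sigma(k^e n + i) = \sigma(k^{e'} n + i') \quad \text{for all $n \in \nat$,}
  \]
  take $C = \max(N,i,i')$, with $N$ the number of variables of $\spec$.
  The two sides are the streams $\pi_0^{e}(\tl^{\,i}(\sigma))$ and $\pi_0^{e'}(\tl^{\,i'}(\sigma))$,
  which lie in $V_C$ by Lemma~\ref{lem:space}.
  By Lemma~\ref{lem:zero} it is enough to compare them for $n < k^{6C^2}$.
\end{proof}

\begin{remark}
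  The procedure only evaluates cells. The space $V_C$ is never constructed; it serves to say when we may stop.
  We have not aimed at efficiency, and do not recover the quadratic time bound
  that~\cite{GEHKM} gives for the special case of flat, productive specifications.
\end{remark}

\section{Automaticity and Closed Spaces}\label{sec:auto}

We recall the notions that occur in the second result.

\begin{definition}
  Read the equations of $\spec$ as rewrite rules from left to right, together with
  $\zip_\ell(a : t_0, t_1,\ldots,t_{\ell-1}) \to a : \zip_\ell(t_1,\ldots,t_{\ell-1},t_0)$.
  Then $\spec$ is \emph{productive} if for every $n$ its root rewrites to a term $a_1 : \ldots : a_n : t$.
\end{definition}

Rewriting preserves the value of a term in every solution, and solutions exist by Lemma~\ref{lem:generic}.
So for productive $\spec$ the set $\Sol(\spec)$ has exactly one member, the stream that $\spec$ \emph{defines}.

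\begin{definition}
  A stream $\sigma \in \Delta^\omega$ is \emph{$k$-automatic} if there is a deterministic finite automaton,
  with a letter attached to each state, that reaches a state with letter $\sigma(n)$
  on reading the base-$k$ digits of $n$.
  Digits are read least significant first, without leading zeros; $0$ is the empty word.

  The \emph{canonical $\mathcal{N}_k$-observation graph} of $\sigma$ has as nodes
  the streams obtained from $\sigma$ by zero or more applications of $\pi_0,\ldots,\pi_{k-1}$.
  A node $\tau$ is labelled $\tau(0)$ and has edges to its $k$ projections.
  The \emph{canonical $\mathcal{O}_k$-observation graph} is defined in the same way with $\pi_1,\ldots,\pi_k$.
\end{definition}

Here is the second main result of~\cite{GEHKM}.
Its substantial part is (ii)~$\Rightarrow$~(iii), which is now immediate from the lemmas.
For (iii)~$\Rightarrow$~(iv)~$\Rightarrow$~(ii) we use the constructions of that paper.

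\begin{theorem}\label{thm:auto}
  Let $\sigma \in \Delta^\omega$. Each of the following statements implies the others:
  \begin{enumerate}
    \item $\sigma$ is $k$-automatic;
    \item some zip-$k$ specification defines $\sigma$;
    \item $\sigma$ has a finite canonical $\mathcal{N}_k$-observation graph;
    \item $\sigma$ has a finite canonical $\mathcal{O}_k$-observation graph.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $K$ be the set of nodes of the canonical $\mathcal{N}_k$-observation graph.
  The equivalence (i)~$\Leftrightarrow$~(iii) is Eilenberg's kernel criterion~\cite[Theorem~6.6.2]{ASbook};
  the appendix recalls its short proof.

  (ii)~$\Rightarrow$~(iii).
  All solutions have root value $\sigma$, so $\sigma = u_{X_0}$ by Lemma~\ref{lem:generic}.
  By Lemma~\ref{lem:space} we get $K \subseteq V_N \cap \Delta^\omega$.
  By Lemma~\ref{lem:zero}, a member of this set is determined by its first $k^{6N^2}$ letters.
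  So $K$ is finite.

  (iii)~$\Rightarrow$~(iv).
  As $\pi_{k+d} = \tl \circ \pi_d$, each of $\pi_0,\ldots,\pi_{k+1}$ maps $K$ into $K \cup \tl(K)$.
  As $\pi_d \circ \tl = \pi_{d+1}$, it follows that $\pi_1,\ldots,\pi_k$ map the finite set $K \cup \tl(K)$ into itself.
  This set contains $\sigma$.

  (iv)~$\Rightarrow$~(ii).
  Take a variable $X_\tau$ for every node $\tau$ of the $\mathcal{O}_k$-graph, with root $X_\sigma$ and equations
  \[
    X_\tau = \tau(0) : \zip_k(X_{\pi_1(\tau)},\ldots,X_{\pi_k(\tau)}).
  \]
  Assigning $\tau$ to $X_\tau$ solves them.
  If every variable rewrites to a term that begins with $n$ letters,
  then every variable rewrites to one that begins with $1+kn$ letters.
  Hence the specification is productive, and it defines $\sigma$.
\end{proof}

\section{Mixed Arities}

Lemma~\ref{lem:conditions} does not need the zips to have a common arity.
This yields a proof of a comparison result, for productive $\spec'$,
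of the kind announced without proof in~\cite[Section~6]{GEHKM}.

\begin{proposition}
  Given a zip-$k$ specification $\spec$ and an arbitrary zip-specification $\spec'$,
  one can decide whether $\Sol(\spec) \subseteq \Sol(\spec')$.
  If $\spec'$ is productive, this decides their equivalence.
\end{proposition}

\begin{proof}
  We argue as for Theorem~\ref{thm:decide}, but now the slopes $c,c'$ are arbitrary.
  The streams $n \mapsto f(cn+j)$ with $f \in V_C$ and $0 \le j < c$ span a space of dimension at most $6cC^2$.
  It is closed: for $d < k$ we can write $cd+j = kq+r$ with $0 \le q < c$ and $0 \le r < k$,
  and then $f(c(kn+d)+j) = \pi_r(f)(cn+q)$.
  Both sides of $\sigma(cn+i) = \sigma(c'n+i')$ lie in the sum of the spaces for $c$ and $c'$,
  so by Lemma~\ref{lem:zero} it suffices to test $n < k^{6(c+c')C^2}$.
  For the last claim, $\Sol(\spec)$ is nonempty and $\Sol(\spec')$ is a singleton.
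\end{proof}

This does not settle the question, raised in~\cite{GEHKM},
whether equivalence is decidable when both specifications mix arities.

\paragraph*{Related work}

Theorems~\ref{thm:decide} and~\ref{thm:auto} are from~\cite{GEHKM}.
The further results of that paper, on dynamic logic, mix-automatic sequences and undecidability, are not treated here.
Its reduction to productive specifications rests on the last lemma of its Section~2.2,
according to which there are always finitely many solutions.
That lemma overlooks cycles of equations between variables, as in~\eqref{eq:odd}, although the grammar admits them.
Theorem~\ref{thm:decide} shows that decidability nevertheless holds as stated there.
These cycles are the reason for using vector spaces rather than finite sets of streams:
they give the generic solution infinitely many values, but contribute only affine functions.

Kupke and Rutten~\cite{KR} independently found the coalgebraic reading of automatic sequences.
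The survey~\cite{HKR} presents it for simple even-odd specifications, which correspond directly to automata,
and~\cite{HKRW} extends it to $k$-regular sequences.

The linear algebra used above is not new.
The members of finite-dimensional closed spaces are the $k$-regular sequences of Allouche and Shallit~\cite{AS92},
who showed that those with finitely many values are automatic.
Lemma~\ref{lem:zero} belongs to the theory begun by Sch\"utzenberger~\cite{Sch};
see~\cite[Theorem~A]{KS} for the decidability of equality of $k$-regular sequences.
The device in Lemma~\ref{lem:space}, of allowing bounded shifts and disregarding an initial segment,
is used for recurrences by Allouche and Shallit~\cite{AS11} and by Heuberger, Krenn and Lipnik~\cite{HKL}.
It rests on the fact that a projection divides a shift by $k$,
which also underlies the finiteness of the observation graphs in~\cite{GEHKM}.
What we add are the two descriptions of $\Sol(\spec)$ in Section~\ref{sec:spec},
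the first of which is an analogue of a most general unifier.
They let these classical arguments work directly on an arbitrary specification.

\appendix
\section{Appendix}

\begin{proof}[Proof of (i) $\Leftrightarrow$ (iii) in Theorem~\ref{thm:auto}]
  Applying $\pi_{d_0},\ldots,\pi_{d_{e-1}}$ to $\sigma$, in this order, gives the stream
  \[
    \tau(n) = \sigma(k^e n + i), \qquad \text{where } i = d_0 + d_1 k + \cdots + d_{e-1}k^{e-1}.
  \]
  In particular $\tau(0) = \sigma(i)$.
  So the canonical $\mathcal{N}_k$-observation graph, if finite, is an automaton for $\sigma$ with initial state $\sigma$.

  Conversely, let an automaton for $\sigma$ with state set $Q$ be given.
  For $n \ge 1$, the digits of $k^e n + i$ are $d_0,\ldots,d_{e-1}$ followed by the digits of $n$.
  Hence $\tau$ is determined by the letter $\tau(0)$ and the state reached on $d_0,\ldots,d_{e-1}$.
  So the graph has at most $|\Delta| \cdot |Q|$ nodes.
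\end{proof}

\end{document}
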